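\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{L-space surgeries on pretzel links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pretzel links with at least three components are L-space links.
We do the same for the two-component pretzel links with two even entries, neither less than $-2$.
\end{abstract}
\maketitle

\section{Introduction}

A rational homology $3$-sphere $Y$ is an \textit{L-space} if
$\dim \widehat{HF}(Y;\mathbb{Z}/2)=|H_1(Y;\mathbb{Z})|$.
Following Gorsky and N\'emethi \cite{GN}, a link in $S^3$ is an \textit{L-space link}
if an integral surgery on it is an L-space whenever all the coefficients are sufficiently large.
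This property depends on the chirality of the link, but not on its orientation.

It is a natural problem to find the L-space links in the standard families of links.
For knots much is known.
Ichihara and Jong \cite{IJ} classified the finite surgeries on Montesinos knots.
Lidman and Moore \cite{LM} found all the pretzel knots with L-space surgeries,
and Baker and Moore \cite{BM} extended this to Montesinos knots.
Only the $(2,2n+1)$-torus knots, the $(-2,3,2n+1)$-pretzel knots and their mirror images occur.
Lidman, Moore and Zibrowius \cite{LMZ} then proved that no L-space knot has an essential Conway sphere.

Links are harder to treat, partly because L-space links need not be fibered.
Liu \cite{Liu} constructed many examples and conjectured a classification for two-bridge links.
This was proved by Dawra \cite{Dawra}, and Santoro and Zhou \cite{SZ} recently found all
L-space surgeries on two-bridge links.
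Some pretzel links occur among the examples of Liu, the algebraic links of \cite{GN},
and the chainmail links of Agol \cite{Agol}.
To our knowledge, however, the theorem of Lidman and Moore has had no counterpart for links.

We write $P(c_1,\dots,c_n)$ for the \textit{pretzel link} made of $n$ cyclically arranged columns,
with $c_i$ half twists in the $i$th column.
Signs are chosen so that $P(c_1,c_2)$ is the torus link $T(2,c_1+c_2)$.
Entries $\pm1$ can be moved by flypes, and we write $P(c_1,\dots,c_n;e)$
when there are further such entries with sum $e$.
An entry $-2$ can be exchanged for the pair $2,-1$.
Thus every pretzel link with non-zero entries can be written with $|c_i|\ge2$ and $c_i\ne-2$.
If $k\ge1$ entries are even, the link has $k$ components. If none is even, it has at most two.

\begin{theorem}\label{main}
Let $L=P(c_1,\dots,c_n;e)$, where $|c_i|\ge2$ and $c_i\neq-2$.
Suppose that $L$ has at least three components, or that exactly two $c_i$ are even and both are positive.
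Let $r$ be the number of odd $c_i$.
Then $L$ is an L-space link if and only if all $c_i$ are positive,
no two odd $c_i$ are cyclically adjacent, and one of the following holds.
\begin{enumerate}
\item $r=0$ and $|e|\le1$.
\item $r=1$, and either $e=0$, or $e=-1$ and some $c_i$ is $2$.
\item $r=2$, $e=-1$, and each of the two strings of even entries between the odd entries contains a $2$.
\item $r=2$, $e=-1$, one of these strings is the single entry $2$, and some $c_i$ is $3$ or $4$.
\end{enumerate}
\end{theorem}

The odd entries in (3) and (4) can both be arbitrarily large, which does not happen for knots.
In particular, the result of \cite{LMZ} fails already for two components.

\begin{corollary}\label{cor}
For all odd $q,q'\ge3$, the link $P(-2,q,2,q')$ is a hyperbolic two-component L-space link
with an essential Conway sphere.
Its mutant $P(-2,2,q,q')$ is not an L-space link. \qed
\end{corollary}

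Here the hyperbolicity and the essential sphere are supplied by \cite{Oertel}.

\begin{remark}
Theorem~\ref{main} is complete for three or more components, but not for two.
It leaves open the two-component links whose entries are all odd,
and those with an even entry at most $-4$.
\end{remark}

Theorem~\ref{main} rests on three propositions.
Proposition~\ref{reduce} in Section~\ref{sec2} removes the unknotted components.
Proposition~\ref{obstruct} in Section~\ref{sec3} excludes most links whose components are all knotted,
and Proposition~\ref{family} in Section~\ref{sec4} treats two families that survive.
The last section puts these together.

\section{L-space surgeries and unknotted components}\label{sec2}

From now on we allow entries equal to $0$.
The link $P(0,c_1,\dots,c_n;e)$ does not depend on $e$.
It is a connected sum of the links $T(2,c_i)$, arranged in a chain.
This section is devoted to the following reduction.

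\begin{proposition}\label{reduce}
Let $a\ge a'\ge0$, and let $C$ be a possibly empty sequence of integers.
Then $P(2a,2a',C;e)$ is an L-space link if and only if both $P(2a',C;e)$ and $P(0,C;e)$ are.
The same holds for $P(2a',2a,C;e)$.
\end{proposition}

Sublinks of L-space links are L-space links \cite{Liu}, and clearly so are split unions of L-space links.
We also use two results on a compact oriented $3$-manifold $M$ with torus boundary and $b_1(M)=1$.
Let $\mathcal L(M)$ be the set of slopes whose fillings are L-spaces,
and let $\|\cdot\|$ denote the Thurston norm.

\begin{lemma}[Rasmussen--Rasmussen \cite{RR}]\label{interval}
Suppose that $\mathcal L(M)$ contains two slopes.
Then it is either the complement of the rational longitude,
or a closed interval not containing the rational longitude.
If a primitive class $\alpha$ is an endpoint of this interval, then
$|\psi(\alpha)|\le\|\psi\|$ for all $\psi\in H^1(M;\mathbb Q)$.
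\end{lemma}

The first assertion is \cite[Proposition 1.3 and Theorem 1.6]{RR}.
For the second, let $\psi$ generate $H^1(M;\mathbb Z)$,
and normalize the Turaev torsion $\tau$ so that its support starts in $\psi$-degree $0$.
By the same theorem, a non-zero multiple of $\alpha$ equals $h-h'$,
where $h'$ is in the support of $\tau$, $h$ is not, and $\psi(h)>\psi(h')$.
For a slope $\mu$ with $\psi(\mu)>0$, the product $(1-[\mu])\tau$ is the Euler characteristic
of the knot Floer homology of the core of the $\mu$-filling.
By the adjunction inequality, its degree is at most $\|\psi\|+\psi(\mu)$.
The coefficients of $\tau$ are $1$ in all large degrees \cite[Section 2]{RR},
and therefore in all degrees above $\|\psi\|$.
Hence $\psi(h-h')\le\|\psi\|$.

\begin{lemma}[Hanselman--Rasmussen--Watson \cite{HRW}]\label{glue}
Let $M_0,M_1$ be two such manifolds, irreducible and with incompressible boundary.
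A union $M_0\cup M_1$ along the boundary is an L-space if and only if
every slope lies in the interior of $\mathcal L(M_0)$ or of $\mathcal L(M_1)$.
\end{lemma}

Let $L$ be a link, and let $c$ bound a disk meeting $L$ in two points,
on distinct components $K_1$ and $K_2$.
Let $L^a$ be obtained by giving the two strands $a$ right-handed full twists.
Let $L^\infty$ be obtained by replacing them with a cap and a cup on the two sides of the disk.
Part (i) of the next claim is the familiar deletion--contraction argument, used for instance in \cite{Liu,Agol}.
The main point is the partial converse (ii).

\begin{claim}\label{twist}
Suppose that $L$ is an L-space link.
\begin{enumerate}
\item[(i)] If $L^\infty$ is an L-space link, then so is $L^a$ for every $a\ge0$.
\item[(ii)] Suppose that $K_1$ bounds a disk meeting $c$ once and $L-K_1$ in $m\ge1$ points.
If $L^a$ is an L-space link for some $a\ge m$, then so is $L^\infty$.
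\end{enumerate}
\end{claim}

\begin{proof}
Give each component $K_i$ a large framing $N_i$,
and let $M$ be the exterior of $c$ in the surgered manifold.
The filling $M(\infty)$ is a large surgery on $L$, and $M(-1/a)$ is a large surgery on $L^a$.
In $M(0)$, slide $K_2$ over $K_1$ and cancel $K_1$ with $c$.
This shows that $M(0)$ is a surgery on $L^\infty$,
where the fused component has framing $N_1+N_2$ plus a constant.

Let $\Lambda$ be the linking matrix of $L$, which is positive definite.
Let $\ell=(\pm1,\pm1,0,\dots,0)$ be the vector of linking numbers with $c$.
Put $y=\Lambda^{-1}\ell$ and $\eta=\ell\cdot y$.
The rational longitude of $M$ has slope $\eta>0$.
So (i) follows by applying Lemma~\ref{interval} to the slopes $\infty$ and $0$.

For (ii), let $E$ be the exterior of $L\cup c$.
Let $F_c,F_i\in H^1(E)$ be the classes dual to Seifert surfaces of $c$ and $K_i$.
The two disks give $\|F_c\|\le1$ and $\|F_1\|\le m$.
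The class $\psi=F_c-\sum y_iF_i$ vanishes on the filling slopes, so it extends over $M$.
It takes the value $p+q\eta$ on $p\mu_c-q\lambda_c$.

Represent a multiple $d\psi$, $d>0$, by a norm-minimizing surface in $E$
with no closed components and with coherently oriented boundary on each torus.
It has $d|y_i|$ boundary curves on the torus around $K_i$, all of the filling slope.
Cap these off with disks.
No closed component results, since it would have non-zero intersection number
with a core of the surgery, while $H_2(M;\mathbb Q)=0$.
If a disk results, then $\|\psi\|_M=0$.
Otherwise $\|\psi\|_M\le\|\psi\|_E-\sum|y_i|$.
In either case,
\[
\|\psi\|_M\le 1+(m-1)|y_1|+\sum_{i\ge2}|y_i|\,\|F_i\|.
\]
Now fix a large $N_1$, and let the other $N_i$ tend to infinity.
Then $|y_1|$ and $\eta$ tend to $1/N_1$, and the other $y_i$ tend to $0$.
Since $a\ge m$, we have $\|\psi\|_M<1+a\eta$ once these $N_i$ are large enough.

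A slope $-p/q\in[-1/a,0)$ with $p,q>0$ satisfies $p+q\eta\ge1+a\eta$.
By Lemma~\ref{interval}, it is not an endpoint of $\mathcal L(M)$.
As $\mathcal L(M)$ contains $\infty$ and $-1/a$, it also contains $0$.
This covers all sufficiently large framings of $L^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}]
Put $L=P(0,2a',C;e)$.
The link $P(0,0,C;e)$ is the split union of $P(0,C;e)$ and an unknot.
Applying Claim~\ref{twist}(i) to its second column, we see that
$L$ is an L-space link whenever $P(0,C;e)$ is.

Now let $c$ encircle the first column of $L$, so that
$L^a=P(2a,2a',C;e)$ and $L^\infty=P(2a',C;e)$.
The ``if'' part follows from Claim~\ref{twist}(i).

Conversely, suppose that $L^a$ is an L-space link.
Let $K_1$ be the unknot between the first two columns.
Deleting $K_1$ leaves $P(0,C;e)$, which is therefore an L-space link, and hence so is $L$.
If $a'=0$ we are done.
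Otherwise $K_1$ bounds a disk meeting $c$ once and $L-K_1$ in $a'\le a$ points,
and Claim~\ref{twist}(ii) applies.
The other order of the two columns is symmetric.
\end{proof}

\section{Coefficients of the potential functions}\label{sec3}

We next treat links all of whose components are knotted.
As Ichihara and Jong \cite{IJ} did for pretzel knots,
we use skein relations to find a coefficient of the Alexander polynomial
that is too large for an L-space surgery.

\begin{proposition}\label{obstruct}
Let $q,q',q_i\ge3$ be odd, and let $a,a',a_i$ be positive.
\begin{enumerate}
\item If $P(0,q,2a,q')$ is an L-space link, then $a=1$.
\item If $a\le a'$ and $P(2a,q,2a',q';e)$ is an L-space link,
then $e=-1$, $a=1$, and either $a'\le2$ or $\min(q,q')=3$.
\item For $k\ge3$, the link $P(2a_1,q_1,\dots,2a_k,q_k;e)$ is not an L-space link.
\end{enumerate}
\end{proposition}

We work with the Conway potential function $\nabla_L(x_1,\dots,x_k)$ of an oriented link.
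For $k\ge2$ it is the symmetrized form of $\pm\Delta_L(x_1^2,\dots,x_k^2)$.
The following bound is essentially due to Liu \cite{Liu}.

\begin{lemma}\label{bound}
Let $L$ be an L-space link with $k\ge2$ components, and fix the exponents of all variables but one.
Then any sum of consecutive coefficients of $\nabla_L$ has absolute value at most $2^{k-2}$.
\end{lemma}

\begin{proof}
Up to a common sign, the coefficients are the $k$-fold mixed differences of the $H$-function of $L$,
and each first difference of $H$ is $0$ or $1$; see \cite{Liu,BG}.
The sum telescopes in the free variable.
What remains is a signed sum of $2^{k-1}$ first differences in another variable, half of them with each sign.
\end{proof}

We use the following standard rules; see \cite{Hartley,Cimasoni}.
Put $z_x=x-x^{-1}$.
\begin{itemize}
\item At a crossing of two strands with the same variable $x$, we have $\nabla_+-\nabla_-=z_x\nabla_0$.
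\item For $j$ half twists between parallel strands with variables $x,y$, we have
$\nabla_{j+2}+\nabla_{j-2}=(xy+x^{-1}y^{-1})\nabla_j$.
\item Reversing a component inverts its variable and changes the sign of $\nabla$.
\item For a connected sum along components with variable $x$, the potential function is $z_x$ times the product.
A split link has $\nabla=0$, and the positive Hopf link has $\nabla=1$.
\end{itemize}
Set
\[
[m]_t=\frac{t^m-t^{-m}}{t-t^{-1}},\qquad
D_q(x)=\frac{x^q+x^{-q}}{x+x^{-1}},\qquad \omega_q(x)=z_xD_q(x).
\]
For odd $q\ge 3$ we have $\omega_q=x^q-2x^{q-2}+2x^{q-4}-\dots-x^{-q}$.
The link $T(2,2a)$ has $\nabla=[a]_{xy}$ if its strands are parallel, and $\nabla=-[a]_{x/y}$ otherwise.
A summand $T(2,q)$ multiplies $\nabla$ by $D_q$.

\begin{proof}[Proof of Proposition~\ref{obstruct}]
In (1) we have $\nabla=D_q(x)D_{q'}(y)[a]_{xy}$.
For $a\ge2$ the coefficient of $x^{q+a-4}y^{q'+a-4}$ is $2$, contrary to Lemma~\ref{bound}.

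For (2) and (3), orient $L=P(2a_1,q_1,\dots,2a_k,q_k;e)$, where $k\ge2$.
Let $x_i$ be the variable of the component $K_i$ containing the column $q_i$.
Abbreviate $z_i=z_{x_i}$ and $\omega_i=\omega_{q_i}(x_i)$.
Let $G$ be the product of the potential functions of the links $T(2,2a_j)$, oriented as in $L$.
For $\sigma\in\{\pm1\}^k$, let $L_\sigma$ be obtained by replacing each $q_i$ with $\sigma_i$,
and let $\nabla^0$ be the average of the $\nabla_{L_\sigma}$.

\begin{claim}\label{formula}
We have
$\displaystyle\nabla_L=\nabla^0\prod_iD_{q_i}(x_i)
+\frac G2\sum_i(x_i^{q_i}-x_i^{-q_i})\prod_{j\ne i}\omega_j$.
\end{claim}

\begin{proof}
The two strands in each odd column are parallel. So the second rule gives
\[
\nabla_L=\sum_\sigma\nabla_{L_\sigma}\prod_i\tfrac12\bigl(D_{q_i}(x_i)+\sigma_i[q_i]_{x_i}\bigr).
\]
Smoothing the crossing $\sigma_i$ yields a chain with potential function $G\prod_{j\ne i}z_j$.
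The first rule then gives
\begin{equation}\label{affine}
\nabla_{L_\sigma}=\nabla^0+\frac G2\Bigl(\sum_i\sigma_i\Bigr)\prod_jz_j .
\end{equation}
Substituting this in the sum proves the claim.
\end{proof}

\begin{claim}
Assertion (2) holds.
\end{claim}

\begin{proof}
Write $x,y$ for the variables, and put $u=xy$ and $v=x/y$.
Orient $L$ so that the strands in the column $2a$ are parallel.
Those in the column $2a'$ are then parallel exactly when $e$ is even.
So $G=[a]_u[a']_u$ for even $e$, and $G=-[a]_u[a']_v$ for odd $e$.

By \eqref{affine}, $\nabla^0$ is the potential function $p_e$ of $P(2a,2a';e)$,
and $p_{e+2}=p_e+Gz_xz_y$.
We have $p_0=[a+a']_u$.
For $(a,a')=(0,0),(1,0),(0,1),(1,1)$, the values of $p_{-1}$ are $0,1,-1,0$.
By the second rule it follows that
\[
p_{-1}=[a-1]_u[a']_v-[a]_u[a'-1]_v .
\]

Put $X=x^{-2}$, $Y=y^{-2}$ and $(m)_T=1+T+\dots+T^{m-1}$. Define
\[
R=\sum_{0\le i<q,\ 0\le j<q'}(-X)^i(-Y)^j,\qquad
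\Omega=\sum_{(i,j)\in B}(-X)^i(-Y)^j,
\]
where $B$ is the set of lattice points on the boundary of $[0,q]\times[0,q']$.
Then $D_q(x)D_{q'}(y)=x^{q-1}y^{q'-1}R$, and the second term in Claim~\ref{formula} is $Gx^qy^{q'}\Omega$.
Write $e=2n$ or $e=2n-1$, and set $U=n(1-X)(1-Y)R+\Omega$.
Up to a sign and a monomial, $\nabla_L$ equals
\begin{equation}\label{even}
(a)_{XY}(a')_{XY}\,U+(a+a')_{XY}\,R
\end{equation}
for even $e$, and
\begin{equation}\label{odd}
(a)_{XY}(a')_{X/Y}\,U-\bigl(XY(a-1)_{XY}(a')_{X/Y}-X(a)_{XY}(a'-1)_{X/Y}\bigr)R
\end{equation}
for odd $e$.
By Lemma~\ref{bound}, all their coefficients are $0$ or $\pm1$.

Let $f_{ij}$ denote the coefficient of $X^iY^j$ in $f$.
Since $q,q'\ge3$, we have $U_{00}=n+1$, $U_{02}=2n+1$ and $U_{11}=4n$.
Let $\delta_m$ be $1$ if $a\ge m$ and $0$ otherwise, and define $\delta'_m$ from $a'$ in the same way.

The coefficient of $XY$ in \eqref{even} is $4n+2+(\delta_2+\delta'_2)(n+1)$.
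This is at least $2$ for $n\ge0$, and at most $-2$ for $n<0$.
Hence $e$ is odd.
The coefficient of $XY$ in \eqref{odd} is
\[
U_{11}+\delta_2U_{00}+\delta'_2U_{02}-(\delta_2+\delta_2')=n(4+\delta_2+2\delta'_2).
\]
Hence $n=0$, so that $e=-1$ and $U=\Omega$.

Suppose that $a,a'\ge2$, and consider the coefficient of $X^2Y$ in \eqref{odd}.
The first product contributes
\[
\Omega_{21}+\Omega_{10}+\Omega_{12}+\Omega_{01}+\delta'_3\Omega_{03}=-2-\delta'_3 .
\]
The factor in front of $R$ is $XY-X+X^2(\delta_3Y^2+1-Y-\delta'_3Y^{-1})$ modulo $X^3$.
So its product with $R$ contributes
\[
R_{10}-R_{11}+R_{01}-R_{00}-\delta'_3R_{02}=-4-\delta'_3 .
\]
The difference is $2$, which is impossible. Thus $a=1$.

Now \eqref{odd} reads $(a')_{X/Y}\,\Omega+X(a'-1)_{X/Y}\,R$.
If $a'\ge3$ and $q,q'\ge5$, its coefficient of $X^3Y$ is
\[
(\Omega_{31}+\Omega_{22}+\Omega_{13}+\delta'_4\Omega_{04})+(R_{21}+R_{12}+\delta'_4R_{03})
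=\delta_4'+(-2-\delta_4')=-2 .
\]
This is again impossible.
\end{proof}

\begin{claim}
Assertion (3) holds.
\end{claim}

\begin{proof}
Suppose that $L$ is an L-space link.
Applying (1) to the sublinks $K_j\cup K_{j+1}$, we find that all $a_j$ are $1$.
Let $\varepsilon_j=\pm1$ be the linking number of $K_j$ and $K_{j+1}$, with indices modulo $k$.
Then $G=\prod\varepsilon_j$.
Put $w_i=x_i+x_i^{-1}$. We first show that
\begin{equation}\label{chain}
\nabla_{L_\sigma}-\frac G4\sum_j\varepsilon_jw_jw_{j+1}\prod_{i\ne j,j+1}z_i
\end{equation}
is a constant multiple of $\prod z_i$.

Each component of $L_\sigma$ bounds a disk meeting the other components in two points.
So $\Delta_{L_\sigma}$ has breadth at most one in each variable \cite{McMullen}.
The exponents in $\nabla_{L_\sigma}$ are odd, since each component has even total linking number with the others.
By symmetry they are therefore $\pm1$.
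By the Torres formula, the value of $\nabla_{L_\sigma}$ at $x_j=1$ is
\[
\bigl(x_{j-1}^{\varepsilon_{j-1}}x_{j+1}^{\varepsilon_j}-x_{j-1}^{-\varepsilon_{j-1}}x_{j+1}^{-\varepsilon_j}\bigr)
\,G\varepsilon_{j-1}\varepsilon_j\prod_{i\ne j,j\pm1}z_i .
\]
This equals
$\frac G2(\varepsilon_{j-1}w_{j-1}z_{j+1}+\varepsilon_jz_{j-1}w_{j+1})\prod_{i\ne j,j\pm1}z_i$.
Hence \eqref{chain} vanishes at $x_j=1$ for every $j$, and it has the asserted form.

Claim~\ref{formula} now gives, for some rational number $\kappa$,
\begin{align*}
G\nabla_L=\kappa\prod_i\omega_i
&+\frac14\sum_j\varepsilon_j(x_j^{q_j}+x_j^{-q_j})(x_{j+1}^{q_{j+1}}+x_{j+1}^{-q_{j+1}})\prod_{i\ne j,j+1}\omega_i\\
&+\frac12\sum_j(x_j^{q_j}-x_j^{-q_j})\prod_{i\ne j}\omega_i .
\end{align*}
The coefficient of $\prod_{i\ge2}x_i^{q_i-2}$ in this expression is
\[
(-2)^{k-1}\bigl((\kappa+\tfrac12)x_1^{q_1}-2\kappa x_1^{q_1-2}+\cdots\bigr).
\]
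Apply Lemma~\ref{bound} to its first coefficient and to the sum of its first two.
We get $|\frac12\pm\kappa|\le\frac12$, so $\kappa=0$.
But then the coefficient of $x_1^{q_1}x_2^{\varepsilon_1q_2}\prod_{i\ge3}x_i^{q_i-2}$
is $(-2)^{k-2}\cdot\frac54\varepsilon_1$, which contradicts Lemma~\ref{bound}.
\end{proof}

The three assertions are now established.
\end{proof}

\section{Two exceptional families}\label{sec4}

Proposition~\ref{obstruct}(2) allows $q$ and $q'$ to be arbitrary when $a'\le2$.
We show that these links do occur.

\begin{proposition}\label{family}
If $q,q'$ are odd and positive and $a'\in\{1,2\}$, then $P(-2,q,2a',q')$ is an L-space link.
\end{proposition}

\begin{proof}
Write $q=2n+1$ and $q'=2n'+1$.
Start with the unlink $K_1\cup K_2=P(0,1,0,1)$, and let $b,c,b',c'$ encircle its four columns, in this order.
Here $c$ links $K_1$ twice and $c'$ links $K_2$ twice.
For large integers $N_1,N_2$, let $Z(\beta,\rho,\rho')$ be the result of surgery on
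$(K_1,K_2,b,b',c,c')$ with coefficients $(N_1,N_2,1,\beta,\rho,\rho')$.
We must show that $Z(-1/a',-1/n,-1/n')$ is an L-space.

Let $Q$ be the twisted $I$-bundle over the Klein bottle.
It is the exterior of a connected closed $2$-braid in $S^1\times S^2$,
and its rational longitude is the meridian of the braid.
Every other filling of $Q$ is elliptic or $\mathbb{RP}^3\#\mathbb{RP}^3$, and so is an L-space.

\begin{claim}\label{corner1}
$Z(-1/a',0,\infty)$ is an L-space.
\end{claim}

\begin{proof}
Blow down $b$.
In $Z(\infty,0,\infty)$, the knot $K_1$ is a closed $2$-braid in $S^1\times S^2$, and $K_2$ is its meridian.
A slam dunk exhibits this manifold as a non-longitudinal filling of $Q$.
As in the proof of Claim~\ref{twist}, $Z(0,0,\infty)$ is an integral surgery on the fused knot $P(-2,1,1)=P(2,1)$.
This knot is again a closed $2$-braid with the $0$-framed axis $c$.
Thus both manifolds are L-spaces.

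The $0$-surgery on $c$ makes the meridian of $K_1$ rationally null-homologous.
So the rational longitude on $b'$ has slope $1/(N_2-1)>0$, and Lemma~\ref{interval} gives the claim.
\end{proof}

\begin{claim}\label{corner2}
$Z(-1/a',0,0)$ is an L-space.
\end{claim}

\begin{proof}
The circles $b,c,b',c'$ bound disjoint disks in a sphere that cuts across all four columns.
The link $K_1\cup K_2$ meets this sphere only inside these disks.
After the $0$-surgeries on $c$ and $c'$, the rest of the sphere caps off to an annulus from $b$ to $b'$.
It misses $K_1\cup K_2$ and induces the zero framings.
So the surgeries on $b$ and $b'$ are Dehn twists along parallel curves of a surface.
Together they amount to the single surgery $-1/(a'-1)$ on $b'$.

If $a'=1$, the manifold is therefore the connected sum of two non-longitudinal fillings of $Q$.
If $a'=2$, it is an integral surgery on two closed $2$-braids joined by a Hopf clasp.
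This is a union of two copies of $Q$, in which the meridian of each braid is glued to the surgery slope of the other.
The two rational longitudes are then distinct, and Lemma~\ref{glue} applies.
\end{proof}

In $Z(-1/a',0,\cdot\,)$, the rational longitude on $c'$ has slope $4/(N_2-1+a')>0$.
By Claims~\ref{corner1} and~\ref{corner2} and Lemma~\ref{interval}, $Z(-1/a',0,-1/n')$ is an L-space.

Next, $Z(-1/a',\infty,-1/n')$ is a large surgery on $P(-2,1,2a',q')=P(2,2a',q')$.
This is an L-space link by Proposition~\ref{reduce},
since $P(2,q')$ and $P(0,q')$ are the torus knots $T(2,q'+2)$ and $T(2,q')$.
Its linking matrix is positive definite, so the rational longitude on $c$ has positive slope.
A last application of Lemma~\ref{interval} shows that $Z(-1/a',-1/n,-1/n')$ is an L-space.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

We begin with the sublinks and the knots to which Proposition~\ref{reduce} leads.

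\begin{claim}\label{chains}
Let $C$ be a sequence of integers at least $2$ with at most two odd entries, and these not consecutive.
Then $P(0,C)$ is an L-space link if and only if $C$ has at most one odd entry,
or an entry $2$ between its two odd entries.
\end{claim}

\begin{proof}
By Proposition~\ref{reduce} with $a'=0$, even entries at the ends of $C$ may be discarded.
If there is at most one odd entry, an unknot or a positive torus knot remains.
If there are two, the same proposition lets us discard the larger of two consecutive even entries between them.
Indeed, the additional link that it involves is a split union of two links of the previous type.
We arrive at $P(0,q,2m,q')$, where $2m$ is the least entry between $q$ and $q'$.

By Proposition~\ref{obstruct}(1), it remains to check that $P(0,q,2,q')$ is an L-space link.
Its $(N,N')$-surgery is the union of the exteriors of $T(2,q)$ and $T(2,q')$,
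with slopes $s,s'$ identified when $(s-N)(s'-N')=1$.
The interiors of their L-space intervals are $(q-2,\infty)$ and $(q'-2,\infty)$.
For large $N,N'$, every $s\in[-\infty,q-2]$ corresponds to some $s'\in[N'-1,N']$.
So Lemma~\ref{glue} applies.
\end{proof}

\begin{claim}\label{knots}
Let $m\ge1$, and let $q\ge3$ be odd.
Then $P(2m;e)$ is an L-space knot if and only if $|e|\le1$.
Also, $P(2m,q;e)$ is an L-space knot if and only if $e=0$ or $(m,e)=(1,-1)$.
\end{claim}

\begin{proof}
The listed knots are $T(2,j)$ with $j\ge1$.
A two-bridge L-space knot is a torus knot \cite{OS}.
Suppose that a two-bridge knot has continued fraction $[b_1,\dots,b_s]=b_1-1/(b_2-\cdots)$ with all $b_i\ge2$.
Then it is a torus knot only if $s=1$ or all $b_i$ are $2$.

Our knots have the fractions $[2m,-e]$ and $[2m,-e,q]$, which are of this form when $e\le-2$.
For $e\ge1$ they are equivalent to $[2m+1,2,\dots,2]$ and $[2m+1,2,\dots,2,q+1]$, each with $e-1$ twos.
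For $e=-1$ and $m\ge2$, the second is equivalent to $[2m-1,q-1]$.
So the only unlisted torus knot is $P(2;-2)=T(2,-3)$, and it is not an L-space knot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $L$ is an L-space link.
Each component is the connected sum of the knots $T(2,c_i)$ given by the odd entries
between two consecutive even ones.
L-space knots are prime \cite{Krcatovich}, and negative torus knots are not L-space knots.
Hence the odd entries are positive, and no two are adjacent.

Suppose that some even entry is $-2j$ with $j\ge2$.
Then $L$ has at least three components.
So it has a sublink which is $T(2,-2j)$, possibly with a torus knot summed to each component.
A surgery on such a sum is a union containing the exterior of the torus knot.
The longitude of that knot is not an L-space slope, and filling the other piece along it
gives the corresponding surgery with the summand removed.
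By Lemma~\ref{glue}, we may thus remove the summands, and $T(2,-2j)$ is an L-space link.
Up to orientation, however, its $(N,N)$-surgery is the Seifert fibered space with invariants
$(-1;\frac{j-1}{j},\frac1{N+j},\frac1{N+j})$.
For $N\ge2$ we have $\frac{j-1}j<\frac j{j+1}$ and $\frac1{N+j}<\frac1{j+1}$,
so it is not an L-space by the criterion of Lisca and Stipsicz \cite{LS}.
Thus all $c_i$ are positive.

We may now assume that all $c_i$ are positive and that no two odd ones are adjacent.
By Proposition~\ref{reduce}, discarding the larger of two adjacent even entries
takes an L-space link to an L-space link.
The converse holds when the sublink obtained by deleting the unknot between them is an L-space link.
We discard entries in this way as long as possible.

If $r\ge3$, we reach a link as in Proposition~\ref{obstruct}(3), so $L$ is not an L-space link.

If $r\le1$, all the sublinks in question are L-space links by Claim~\ref{chains}.
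So $L$ is an L-space link if and only if the final knot $P(2m;e)$ or $P(2m,q;e)$ is,
where $2m$ is the least even entry.
Claim~\ref{knots} gives (1) and (2).

Finally let $r=2$, and let $2m\le2m'$ be the least entries of the two strings.
By Claim~\ref{chains}, $L$ is an L-space link if and only if both of the following hold.
\begin{itemize}
\item Whenever one string has at least two entries, the other contains a $2$.
\item $P(2m,q,2m',q';e)$ is an L-space link.
\end{itemize}
By Proposition~\ref{obstruct}(2), the second condition forces $e=-1$, $m=1$,
and either $m'\le2$ or $\min(q,q')=3$.

These requirements also imply the second condition.
The link is then $P(-2,q,2m',q')$, and for $m'\le2$ we use Proposition~\ref{family}.
For $\min(q,q')=3$ we apply Claim~\ref{twist}(i) to the third column of $P(-2,q,0,q')$.
This is an L-space link by Claim~\ref{chains},
and the fused knot $P(-2,q,q')$ is an L-space knot \cite{OS,LM}.

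If $m'=1$, the first condition is automatic, and we obtain (3).
If $m'\ge2$, it says that the string containing a $2$ has no other entry, and we obtain (4).
\end{proof}

\begin{remark}
In the two-component cases that we have left open, Lemma~\ref{bound} cannot be the only obstruction.
For example, $T(2,-4)$ satisfies its conclusion but is not an L-space link.
\end{remark}

\end{document}
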